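\documentclass[10pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cd}{cd}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cO}{\mathcal O}
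\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}

\title{Sharp dimension bounds for local cohomology with nonclosed support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that local cohomology modules have closed support over every noetherian ring of dimension at most $4$ and every noetherian local ring of dimension at most $5$; this settles the two cases left open by Bhatt--Ma. In the next dimension, we show that closedness already fails for normal Cohen--Macaulay domains. In characteristic $p$, we prove closedness for all complete intersections, and determine the dimensions and cohomological degrees in which it can fail for excellent rings and for local rings.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be an ideal in a noetherian ring $R$, and let $M$ be a finitely generated $R$-module. The local cohomology modules $H^i_I(M)$ are usually not finitely generated, and one would like to know which features of finitely generated modules they retain. Huneke \cite{Hun92} asked if they have finitely many associated primes. This holds for $M=R$ when $R$ is a regular local ring containing a field \cite{HS93,Lyu93}, but it fails for hypersurfaces \cite{Sin00,Kat02,SS04}. A weaker property is that vanishing at a prime should persist on a neighbourhood of that prime. This is the content of the following question of Huneke--Lyubeznik:

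\begin{question}\label{q:main}
Is $\Supp H^i_I(M)$ a closed subset of $\Spec(R)$? In other words, is the set of minimal primes of $H^i_I(M)$ finite?
\end{question}

By the work of Marley \cite{Mar01} and Huneke--Katz--Marley \cite{HKM09}, the answer is yes if $\dim(R)\le 3$, if $R$ is local of dimension at most $4$, or if $I$ has cohomological dimension at most $2$. For $M=R$ of characteristic $p$, it is also yes for hypersurfaces \cite{HNB17,KZ18} and for complete intersections of codimension $2$ \cite{GZ26}. Recently, Bhatt--Ma \cite[Theorem~1.2]{BM26} showed that the answer is no in general: they found normal domains of dimension $5$, and normal local domains of dimension $6$, for which $\Supp H^2_I(R)$ is not closed. They left open the existence of examples of dimension $4$ and of local examples of dimension $5$ \cite[Remark~1.4]{BM26}. We show that neither exists, with no hypothesis on the noetherian ring:

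\begin{theorem}[Corollary~\ref{cor:closed}]\label{thm:intro-closed}
Let $R$ be a noetherian ring, $I\subset R$ an ideal, and $M$ a finitely generated $R$-module of finite dimension $d$.
\begin{enumerate}
\item If $d\le 4$ or $i\ge d-1$, then $\Supp H^i_I(M)$ is closed.
\item If $R$ is semilocal, and if $d\le 5$ or $i\ge d-2$, then $\Supp H^i_I(M)$ is closed.
\end{enumerate}
\end{theorem}

The main point is that vanishing of Hartshorne--Lichtenbaum type always spreads out from a prime to a neighbourhood. We prove this by cutting with generic elements of $I$ until we reach $H^2_I$, where the problem becomes one of finite generation for a module of sections on $\Spec(R)-V(I)$.

Next, we strengthen the theorem of Bhatt--Ma. Their normal examples inherit intermediate cohomology from an abelian surface, and are not Cohen--Macaulay. We show that the dimension bounds $4$ and $5$ cannot be raised even for mild singularities:

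\begin{theorem}[Theorem~\ref{thm:examples} and Corollary~\ref{cor:examples}]\label{thm:intro-examples}
Let $k$ be $\mathbb Z$ or a field, and let $d,i$ be integers.
\begin{enumerate}
\item If $2\le i\le d-3$, there is a normal Cohen--Macaulay domain $R$ of dimension $d$, flat and of finite type over $k$, and a prime $I\subset R$ of codimension $i-1$ such that $\Supp H^i_I(R)$ is not closed. If $i\le d-4$, there is such an example with $R$ Gorenstein.
\item If $2\le i\le d-4$, there is a normal Cohen--Macaulay local domain $R$ of dimension $d$, flat and essentially of finite type over $k$, and a prime $I\subset R$ of codimension $i-1$ such that $\Supp H^i_I(R)$ is not closed. If $i\le d-5$, there is such an example with $R$ Gorenstein.
\end{enumerate}
Over a field of characteristic $0$, the Cohen--Macaulay examples can be chosen to have rational singularities (we do not claim this for the Gorenstein ones).
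\end{theorem}

The source of infinitely many minimal primes is the one introduced in \cite{BM26}, namely a nontorsion point on a family of elliptic curves with infinitely many torsion specializations. We use it to build a family of rational surfaces, which removes the need for quotients or contractions.

Finally, Frobenius gives stronger positive results. Part (1) below answers Hochster's question on complete intersections (\cite[Question~2]{Hoc19}, see also \cite{CL20}) in characteristic $p$. In particular, the Gorenstein examples above cannot be replaced by complete intersections in that characteristic.

\begin{theorem}[Theorems~\ref{thm:ci} and~\ref{thm:cd}, and Corollary~\ref{cor:charp}]\label{thm:intro-charp}
Let $R$ be a noetherian ring of prime characteristic $p$, $I\subset R$ an ideal, and $M$ a finitely generated $R$-module.
\begin{enumerate}
\item If the local rings of $R$ are complete intersections, then $\Supp H^i_I(R)$ is closed for every $i$.
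\item For every $c\ge0$, the set $\bigcup_{i>c}\Supp H^i_I(M)$ is closed.
\item Suppose $d=\dim(M)$ is finite. Then $\Supp H^i_I(M)$ is closed if $R$ is excellent and $i\ge d-2$, or if $R$ is local and $i\ge d-3$.
\end{enumerate}
\end{theorem}

\begin{remark}[A comment on the range of degrees]
Supports are always closed for $i\le 1$. Thus, in characteristic $p$, Theorems~\ref{thm:intro-examples} and~\ref{thm:intro-charp} give a complete list: there is an excellent ring of dimension $d$ with some $\Supp H^i_I(R)$ nonclosed exactly when $2\le i\le d-3$, and a local ring with this property exactly when $2\le i\le d-4$. For general noetherian rings of dimension $d\ge5$, one degree remains undecided, namely $i=d-2$; for local rings of dimension $d\ge 6$, it is $i=d-3$. We do not know if Theorem~\ref{thm:intro-charp} holds outside characteristic $p$, or if there is a Gorenstein example of dimension $5$.
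\end{remark}

\subsection*{AI disclosure}
The proofs and the text of this paper were produced by an AI language model.

\subsection*{Conventions}
A statement about $R$-modules holds \emph{near} a prime $\fp$ if it holds after inverting some element of $R-\fp$. The dimension of a prime $\fq\subset R$ is $\dim(R/\fq)$. We write $H[f]$ for the kernel of $f$ on $H$, and $\cd(I,M)$ for the supremum of the $j$ with $H^j_I(M)\ne0$. We use the following standard facts about finitely generated modules over noetherian rings; \cite{BS13} is a general reference.
\begin{enumerate}
\item[(F1)] If $\Supp N\subset\Supp M$, then $\cd(I,N)\le\cd(I,M)$ \cite[Theorem~2.2]{DNT02}. Hence, if $\cd(I,M)\le c$, the functor $H^c_I$ is right exact on finitely generated modules supported in $\Supp M$.
\item[(F2)] (Hartshorne--Lichtenbaum \cite{Har68}.) Let $A$ be local and $\dim(M)\le n$. Then $H^n_I(M)\neq0$ if and only if there is an $n$-dimensional prime $\fq\in\Supp\widehat M$ such that $\fq+I\widehat A$ is primary to the maximal ideal.
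\item[(F3)] (Grothendieck \cite[Expos\'e~XIII]{Gro68}.) If $(A,\fm)$ is a complete local domain of dimension at least $3$ and $f\in\fm$, then the punctured spectrum of $A/f$ is connected.
\item[(F4)] (Local duality.) If $(A,\fm)$ is complete local, the Matlis dual of $H^j_\fm(M)$ is finitely generated of dimension at most $j$. If $M$ has no associated prime of dimension $1$, then $H^1_\fm(M)$ has finite length.
\end{enumerate}

\section{Closed support in low dimension via hypersurface sections}\label{sec:low}

In this section, we prove Theorem~\ref{thm:intro-closed}. Throughout, $R$ is noetherian, $I\subset R$ is an ideal, $M$ is a finitely generated $R$-module, and $\fp\subset R$ is a prime. We shall show the following more precise statement.

\begin{theorem}\label{thm:spread}
Assume that $i\le1$, or $i\ge\dim(M_\fp)$, or $\dim(M_\fp)\le3$. If $H^i_I(M)_\fp=0$, then $H^i_I(M)$ vanishes near $\fp$.
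\end{theorem}

In statements of this kind we may always assume $I\subset\fp$ and $M_\fp\ne0$. For $i\ge1$, we may also replace $M$ by $M/H^0_I(M)$, after which no associated prime of $M$ contains $I$. If $f\in I$ is a nonzerodivisor on $M$, there is an exact sequence
\begin{equation}\label{eq:slice}
0\longrightarrow H^{i-1}_I(M)/fH^{i-1}_I(M)\longrightarrow H^{i-1}_I(M/fM)\longrightarrow H^i_I(M)[f]\longrightarrow0.
\end{equation}
As $H^i_I(M)$ is $f$-power torsion, it vanishes near $\fp$ as soon as $H^i_I(M)[f]$ does.

\subsection{Degrees at most two}

In this subsection, we treat $i\le2$. The cases $i=0,1$ are well known, but we need them in a relative form.

\begin{lemma}[Degrees zero and one]\label{lem:low}
Let $R'$ be a noetherian $R$-algebra, $N$ a finitely generated $R'$-module, and $i\in\{0,1\}$. If $H^i_I(N)_\fp=0$, then $H^i_I(N)$ vanishes near $\fp$.
\end{lemma}

\begin{proof}
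The module $H^0_I(N)$ is finitely generated over $R'$, so one element of $R-\fp$ kills all its generators. For $i=1$, we may assume $H^0_I(N)=0$, and choose $f\in I$ that is a nonzerodivisor on $N$. Then $H^1_I(N)[f]\simeq H^0_I(N/fN)$, and the first case applies.
\end{proof}

The next lemma separates the components that contribute to top local cohomology from the others. In this section it is only used for complete rings.

\begin{lemma}[Separating components]\label{lem:separate}
Let $(A,\fm)$ be an excellent henselian local ring, $I\subset\fm$ an ideal, and $n\ge2$. Let $M$ be a finitely generated $A$-module with $\dim(M)\le n$ and $H^{n-1}_I(M)=0$. There is an exact sequence
\[
0\longrightarrow M_2\longrightarrow M\longrightarrow M_1\longrightarrow0
\]
such that:
\begin{enumerate}
\item $\Ass M_1$ consists of $n$-dimensional associated primes of $M$, and $M_1/IM_1$ has finite length.
\item $H^{n-1}_I(M_1)=0$ and $\cd(I,M_2)\le n-2$.
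\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of $n$-dimensional primes $\fq\in\Ass M$ such that $\fq+I$ is $\fm$-primary. By primary decomposition, there is a submodule $M_2\subset M$ with $\Ass(M/M_2)=\Lambda$ and $\Ass M_2=\Ass M-\Lambda$. Then $M_1:=M/M_2$ satisfies (1). The completion of an excellent henselian local domain is a domain \cite[18.9.2]{EGA}, so (F2) gives $H^n_I(M_2)=0$. The long exact sequence now shows that $H^{n-1}_I(M_1)=0$, and that $H^{n-1}_I(M_2)$ is a quotient of $H^{n-2}_I(M_1)=H^{n-2}_\fm(M_1)$.

To prove that $H^{n-1}_I(M_2)=0$, we may complete $A$. By (F4), this module is then killed by an ideal $\fa$ with $\dim(A/\fa)\le n-2$. As $\cd(I,M_2)\le n-1$, the right exactness in (F1) gives
\[
H^{n-1}_I(M_2)=H^{n-1}_I(M_2)\otimes_AA/\fa\simeq H^{n-1}_I(M_2/\fa M_2),
\]
and the last module vanishes for dimension reasons.
\end{proof}

The decomposition that Lemma~\ref{lem:separate} provides over $\widehat{R_\fp}$ need not be defined over $R$. We use it to prove a finite generation statement, which does descend. The role of affineness below is inspired by the case of cohomological dimension $2$ in \cite{HKM09}.

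\begin{proposition}[Degree two]\label{prop:two}
If $\dim(M_\fp)\le3$ and $H^2_I(M)_\fp=0$, then $H^2_I(M)$ vanishes near $\fp$.
\end{proposition}

\begin{proof}
We may assume that $H^0_I(M)=0$ and, after replacing $R$ by $R/\Ann M$, that $\Supp M=\Spec(R)$. Put $U=\Spec(R)-V(I)$ and $T=\Gamma(U,\cO_U)$. Let $(A,\fm)$ be the completion of $R_\fp$, and let $U_A\subset\Spec(A)$ be the preimage of $U$. Recall that $\Gamma(U,-)$ commutes with the flat base change $R\to A$.

\emph{Step 1: choosing a hypersurface.} Apply Lemma~\ref{lem:separate} with $n=3$ to $M_A:=M\otimes_RA$, and put $X_j=\Supp M_j$. Then $\Spec(A)=X_1\cup X_2$ and $X_1\cap U_A=X_1-\{\fm\}$. Since $\cd(I,M_2)\le1$, (F1) shows that
\begin{equation}\label{eq:affine}
H^1(U_A,\mathcal F)=0\quad\text{for every coherent sheaf $\mathcal F$ on $U_A$ supported in $X_2$.}
\end{equation}
By Serre's criterion, every closed subscheme of $U_A$ supported in $X_2$ is affine. In particular, $(X_1\cap X_2)-\{\fm\}$ is affine, which forces $\dim(X_1\cap X_2)\le1$. The locus where $M_1$ is not Cohen--Macaulay is closed, and it has dimension at most $1$ because all associated primes of $M_1$ have dimension $3$. So there are only finitely many nonmaximal primes of $A$ in these two closed sets, and none of them contains $I$. By prime avoidance in $R$, we can choose $f\in I$ lying in none of these primes and in no associated prime of $M$. Then $f$ is a nonzerodivisor on $M$, on $M_A$, and on $M_1$.

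\emph{Step 2: finite generation over $A$.} We claim that $\Gamma(U,M/fM)\otimes_RA$ is a finitely generated module over some finitely generated $A$-subalgebra of $T\otimes_RA$. By the choice of $f$, the scheme $C=\Spec(A/f)\cap U_A$ is the disjoint union of open and closed subschemes $C_1$ and $C_2$, where $C_1$ misses $X_2$ and $C_2$ misses $X_1$. Thus
\[
\Gamma(U,M/fM)\otimes_RA=\Gamma(C_1,M_A/fM_A)\oplus\Gamma(C_2,M_A/fM_A)
\]
as $T\otimes_RA$-modules. Since $M_A=M_1$ away from $X_2$, the first summand is the module of sections of $M_1/fM_1$ on the punctured spectrum of $A$. The module $M_1$ has depth $2$ at each $1$-dimensional prime of $X_1\cap V(f)$, so $M_1/fM_1$ has no associated prime of dimension $1$. By (F4), the first summand is therefore finitely generated over $A$.

The scheme $C_2$ is affine and of finite type over $A$, and the second summand is finitely generated over $\cO(C_2)$. So it is enough to show that $T\otimes_RA\to\cO(C_2)$ is surjective. Let $\mathfrak n\subset A$ be the ideal of elements whose support lies in $X_2$. It is the unit ideal on $\Spec(A)-X_1$, which contains $C_2$. Hence $\widetilde{\mathfrak n}|_{U_A}\to\cO_{C_2}$ is a surjection of coherent sheaves supported in $X_2$. By \eqref{eq:affine}, it is surjective on global sections, and the claim follows.

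\emph{Step 3: descent and spreading out.} By Step 2, there are a finitely generated $R$-subalgebra $R'\subset T$ and a finitely generated $R'$-submodule $N\subset\Gamma(U,M/fM)$ such that the quotient $Q=\Gamma(U,M/fM)/N$ satisfies $Q\otimes_RA=0$. By faithful flatness, $Q_\fp=0$. We may assume that $N$ contains the image of $M/fM$. Then $Q$ is a quotient of $H^1_I(M/fM)$, so it is $I$-power torsion. Both $H^0_I$ and $H^1_I$ vanish on $\Gamma(U,M/fM)$, so $Q\simeq H^1_I(N)$. Lemma~\ref{lem:low} now shows that $Q$ vanishes near $\fp$.

After inverting an element of $R-\fp$, we may thus assume that $\Gamma(U,M/fM)$ is a finitely generated $T$-module. The connecting map
\[
\Gamma(U,M/fM)\longrightarrow H^1(U,M)[f]=H^2_I(M)[f]
\]
is surjective and $T$-linear, so $H^2_I(M)[f]$ is a finitely generated $T$-module. It vanishes at $\fp$, and hence near $\fp$.
\end{proof}

\subsection{Spreading out Hartshorne--Lichtenbaum vanishing}

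In this subsection, we reduce the case $i\ge\dim(M_\fp)$ to Proposition~\ref{prop:two}. The inductive step is a variant of Chow's Bertini theorem for local domains \cite{Cho58}, in which the generic element is taken from $I$.

\begin{lemma}[Generic hypersurface sections]\label{lem:bertini}
Let $(R,\fm)$ be local, $I=(a_1,\dots,a_r)\subset\fm$, and $n\ge3$. Assume that $\dim(M)\le n$ and $H^0_I(M)=H^n_I(M)=0$. Put
\[
R'=R[t_1,\dots,t_r]_{\fm R[t]},\qquad M'=M\otimes_RR',\qquad f=a_1t_1+\dots+a_rt_r.
\]
Then $\dim(M'/fM')\le n-1$ and $H^{n-1}_I(M'/fM')=0$.
\end{lemma}

\begin{proof}
The associated primes of $M'$ are extended from those of $M$, so none contains $f$. This gives the dimension bound. For the vanishing, we may assume by faithful flatness that $R$ is complete, and then that $\Supp M=\Spec(R)$. Suppose $H^{n-1}_I(M'/fM')\ne0$. By (F2), the completion $A$ of $R'$ has an $(n-1)$-dimensional prime $\mathfrak Q$ containing $f$ such that $\mathfrak Q+IA$ is primary to the maximal ideal.

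Choose a minimal prime $\fq$ of $R$ with $\fq A\subset\mathfrak Q$. The normalization $B$ of $R/\fq$ is a complete normal local domain, finite over $R$. The ring $B'=B\otimes_RA$ is the completion of the excellent normal local ring $B[t]_{\fm_BB[t]}$. It is therefore a normal domain, and $\dim(B')=\dim(B)\le n$. As $B'$ is a finite extension of $A/\fq A$, it has a prime $\mathfrak Q'$ lying over $\mathfrak Q$. The closed set $Z=V(\mathfrak Q')$ has dimension $n-1$, lies in $V(f)$, and meets $V(IB')$ only in the closed point. In particular $IB\ne0$, so $f\ne0$ in $B'$. It follows that $\dim(B)=n$, and that $Z$ is an irreducible component of $\Spec(B'/f)$.

After inverting any $a_j$, the ring $B[t]/f$ becomes a polynomial ring over $B[1/a_j]$, and so is normal. By excellence, $\Spec(B'/f)-V(IB')$ is normal as well. This open set contains every nonclosed point of $Z$, so $Z$ meets the other components of $\Spec(B'/f)$ only in the closed point. By (F3), there are no other components. Thus $V(IB')\subset V(f)=Z$, and so $V(IB')$ is the closed point. But then $\fq+I$ is $\fm$-primary and $\dim(R/\fq)=n$. By (F2), this contradicts $H^n_I(M)=0$.
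\end{proof}

\begin{proposition}[Top degree]\label{prop:top}
If $\dim(M_\fp)\le n$ and $H^n_I(M)_\fp=0$, then $H^n_I(M)$ vanishes near $\fp$.
\end{proposition}

\begin{proof}
We use induction on $n$, for all noetherian rings at once. The cases $n\le2$ are Lemma~\ref{lem:low} and Proposition~\ref{prop:two}. Let $n\ge3$, and assume that $H^0_I(M)=0$ and $I=(a_1,\dots,a_r)\subset\fp$. The element $f=\sum a_jt_j$ is a nonzerodivisor on $M[t]$. By Lemma~\ref{lem:bertini} applied over $R_\fp$, the induction hypothesis applies to the $R[t]$-module $M[t]/fM[t]$ at the prime $\fp R[t]$. So $H^{n-1}_I(M[t]/fM[t])$ vanishes after inverting some $g\in R[t]-\fp R[t]$. By \eqref{eq:slice}, so does $H^n_I(M[t])=H^n_I(M)\otimes_RR[t]$.

Let $c\notin\fp$ be a coefficient of $g$. If $\fq\subset R$ is a prime with $c\notin\fq$, then $g\notin\fq R[t]$. As $R_\fq\to R[t]_{\fq R[t]}$ is faithfully flat, we get $H^n_I(M)_\fq=0$.
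\end{proof}

\subsection{Proof of the theorem}

In this subsection, we combine the preceding results and pass from a single prime to the whole support.

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Lemma~\ref{lem:low} covers $i\le1$, and Proposition~\ref{prop:top} covers $i\ge\dim(M_\fp)$. The only case left is $i=2$ and $\dim(M_\fp)=3$, which is Proposition~\ref{prop:two}.
\end{proof}

\begin{lemma}[Detecting nonclosed support]\label{lem:detect}
Let $d=\dim(M)$ be finite, and suppose that $\Supp H^i_I(M)$ is not closed. Then there is a prime $\fp$ with $\dim(M_\fp)\le d-1$ such that $H^i_I(M)$ vanishes at $\fp$ but not near $\fp$. If $R$ is semilocal, there is one with $\dim(M_\fp)\le d-2$.
\end{lemma}

\begin{proof}
The support is stable under specialization, so it misses some generic point $\fp$ of its closure. Its intersection with $V(\fp)$ is dense in $V(\fp)$ and does not contain $\fp$, so $V(\fp)$ is infinite. Hence $\dim(R/\fp)\ge1$, and $\dim(R/\fp)\ge2$ if $R$ is semilocal. Finally, $\fp\in\Supp M$, so $\dim(M_\fp)+\dim(R/\fp)\le d$.
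\end{proof}

\begin{corollary}\label{cor:closed}
Let $d=\dim(M)$ be finite. Then $\Supp H^i_I(M)$ is closed if $d\le4$ or $i\ge d-1$. When $R$ is semilocal, it is closed if $d\le5$ or $i\ge d-2$.
\end{corollary}

\begin{proof}
Otherwise, the prime given by Lemma~\ref{lem:detect} would satisfy $\dim(M_\fp)\le3$ or $\dim(M_\fp)\le i$, contrary to Theorem~\ref{thm:spread}.
\end{proof}

\section{Cohen--Macaulay and Gorenstein examples via rational surfaces}\label{sec:examples}

In this section, we prove Theorem~\ref{thm:intro-examples}. Fix $k$, which is $\mathbb Z$ or a field. The finite type and the local examples come from one construction, carried out over two different bases.

\begin{proposition}[The base]\label{prop:base}
There are a regular domain $B$ flat over $k$, a nonempty open set $S\subset\Spec(B)$, an elliptic curve $\mathcal E\to S$, and a section $P\in\mathcal E(S)$ such that $P$ has infinite order at the generic point $\eta$, and has finite order at infinitely many codimension $1$ points of $S$. One can arrange either of the following:
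\begin{enumerate}
\item[(a)] $B$ has dimension $1$ and is of finite type over $k$.
\item[(b)] $B$ is local of dimension $2$, is essentially of finite type over $k$, and has infinite residue field.
\end{enumerate}
\end{proposition}

\begin{proof}
Case (a) is \cite[Proposition~2.1]{BM26}, with $B=\mathbb Z$ or $B=k[t]$. (Over $\mathbb Z$, one spreads out a rational point of infinite order. Over a field, one twists a constant elliptic curve by its own double cover of $\mathbb P^1$, and $P$ comes from the identity map.)

For (b) over a field, take $B=k[u,v]_{(u,v)}$ and pull back the family in (a) along the rational map $t=u/v$. The homogenization of a monic irreducible polynomial in $t$ generates a codimension $1$ prime of $B$, and distinct polynomials give distinct primes. So the required properties persist.

For (b) over $\mathbb Z$, take an elliptic curve $G$ over $\mathbb Z_{(\ell)}$ for some prime number $\ell$, and let $B$ be the local ring of $G$ at the origin of the closed fibre. Let $\mathcal E=G_B$, and let $P$ be given by the natural map $\Spec(B)\to G$. This map is dominant, so $P_\eta$ has infinite order. The locus $\ell^nP=0$ is the localization of $G[\ell^n]$ at the origin. It is flat and generically \'etale over $\mathbb Z_{(\ell)}$, so it is a reduced divisor in $\Spec(B)$. Its fibre modulo $\ell$ has length at least $\ell^n$, since $[\ell]$ is inseparable in characteristic $\ell$. These reduced divisors therefore do not stabilize, and so have infinitely many components in total.

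In both cases, replacing $B$ by $B[w]_{\fm_BB[w]}$ makes the residue field infinite.
\end{proof}

\subsection{A family of rational surfaces}

In this subsection, we blow up nine points on a plane cubic, and compute cohomology on the complement of its strict transform.

Fix data as in Proposition~\ref{prop:base}. By translating and rescaling a Weierstrass equation of $\mathcal E_\eta$, we find a cubic
\[
y^2z+a_1xyz+a_3yz^2=x^3+a_2x^2z+a_4xz^2,\qquad a_j\in B,
\]
in $\mathbb P^2_B$ whose generic fibre is $\mathcal E_\eta$, with $P=[0:0:1]$ and origin $o=[0:1:0]$. We shrink $S$ so that this identification holds over $S$; this discards only finitely many codimension $1$ points. The sections $P$ and $o$ of $\mathbb P^2_B$ are disjoint, and the cubic is smooth over $B$ along $o$.

Blow up $\mathbb P^2_B$ along $P$, and then eight times in succession along the section $o$ of the strict transform of the cubic. Each centre is a section of a smooth $B$-scheme, so the result $Y$ is smooth and projective over all of $B$, and its fibres are rational surfaces. The strict transform $E\subset Y$ of the cubic is an integral Cartier divisor containing no fibre of $Y$, so it is flat over $B$. For $s\in S$, the curve $E_s$ is isomorphic to $\mathcal E_s$, and
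\[
\omega_{Y_s}\simeq\cO_{Y_s}(-E_s),\qquad
\cL_s:=\cO_{E_s}(E_s)\simeq\cO_{E_s}(9o-8o-P_s)=\cO_{E_s}(o-P_s).
\]
Thus $\cL_s$ has degree $0$, and its order is that of $P_s$.

By Serre vanishing, we can choose a line bundle $\cA$ on $Y$ such that $\cA$ and $\cA\otimes\omega_{Y/B}^{-1}$ are very ample, and such that $\cA\otimes\omega_{Y/B}^{-1}$, $\cA^m$, and $\cA^m\otimes\omega_{Y/B}$ have no higher cohomology on any fibre for all $m>0$. Put $V=Y-E$. The dichotomy in the next lemma is classical: the torsion case gives Halphen pencils, and for the nontorsion case see \cite{MK93}.

\begin{lemma}[Cohomology of the open surface]\label{lem:surface}
\leavevmode
\begin{enumerate}
\item We have $H^j(V_\eta,\cA^m)=0$ if $j>0$ and $m\ge0$, and also if $j=0$ and $m<0$. Moreover, $H^0(V_\eta,\cO)=\kappa(\eta)$.
\item If $s\in S$ and $P_s$ has finite order, then $H^0(V_s,\cO)\ne\kappa(s)$.
\end{enumerate}
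\end{lemma}

\begin{proof}
For $s\in S$, we have $H^j(V_s,\cA^m)=\varinjlim_nH^j(Y_s,\cA^m(nE_s))$, and there are exact sequences
\begin{equation}\label{eq:poles}
0\longrightarrow\cA^m((n-1)E_s)\longrightarrow\cA^m(nE_s)\longrightarrow\cA^m|_{E_s}\otimes\cL_s^n\longrightarrow0
\end{equation}
on $Y_s$. Take $s=\eta$ and $n\ge1$. If $m>0$, the last term has positive degree, and so has no $H^1$. If $m=0$, it is nontrivial of degree $0$, and so has no cohomology at all. As $\cA^m$ has no higher cohomology on $Y_\eta$ for $m\ge0$, induction on $n$ proves the claims in (1) for $m\ge0$. The curve $E_\eta$ is nef, being irreducible of square $0$. For $m<0$, the bundle $\cA^m(nE_\eta)$ has negative degree on it, and hence has no sections.

For (2), let $n$ be the order of $\cL_s$. The same induction gives $H^1(Y_s,\cO((n-1)E_s))=0$. By \eqref{eq:poles}, a trivialization of $\cL_s^n$ lifts to a function on $V_s$ with a pole along $E_s$.
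\end{proof}

\subsection{The rings and their local cohomology}

In this subsection, we pass to section rings. For $r\in\{1,3\}$, put
\[
\Pi=Y\times_B\mathbb P^r_B,\qquad\cH=\cA\boxtimes\cO(1).
\]
We define $X\subset\Pi$ as follows, and write $D\subset X$ for the preimage of $E$.
\begin{itemize}
\item If $r=1$, then $X=\Pi$.
\item If $r=3$, then $X$ is the zero scheme of a section of the very ample bundle $\cH\otimes\omega_{\Pi/B}^{-1}$, chosen so that $X$ is smooth over $B$ and $D_\eta$ is integral.
\end{itemize}
Let us justify the second choice. In case (a), apply Bertini's theorem over the infinite field $\kappa(\eta)$, and then invert one element of $B$. In case (b), Bertini's theorem gives a section on the closed fibre with smooth zero scheme. It lifts to $\Pi$ by the choice of $\cA$, and every lift has zero scheme smooth over $B$. The lifts are Zariski dense in the space of sections on $\Pi_\eta$, so one of them has $D_\eta$ integral.

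For both values of $r$, the fibres $X_b$ are smooth and geometrically connected, and they surject onto the fibres $Y_b$. So $D$ is a Cartier divisor that is flat over $B$. As $D_\eta$ is integral, so is $D$. Put $U=X-D$, let
\[
T=\bigoplus_{m\ge0}H^0(X,\cH^m),
\]
and let $J\subset T$ be the ideal of sections vanishing on $D$. Then $T$ is a finitely generated $B$-domain with $T_0=B$, and $J\subset T_+$ is a prime of codimension $1$.

\begin{lemma}[Singularities of the section ring]\label{lem:ring}
The ring $T$ is normal, Cohen--Macaulay, and flat over $B$. If $r=1$, its fibres over $B$ have dimension $4$, and it has rational singularities when $k$ is a field of characteristic $0$. If $r=3$, its fibres have dimension $5$, and it is Gorenstein.
\end{lemma}

\begin{proof}
Fix $b\in\Spec(B)$. By the choice of $\cA$ and Serre duality, the cohomology of $\cA^m$ on $Y_b$ lies in degree $0$ for $m\ge0$, and in degree $2$ for $m<0$. By the K\"unneth formula, the cohomology of $\cH^m$ on $\Pi_b$ lies in degree $0$ for $m\ge0$, and in degree $r+2$ for $m<0$. By duality, that of $\cH^m\otimes\omega_{\Pi_b}$ also lies in degrees $0$ and $r+2$. For $r=3$, we have the exact sequence
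\begin{equation}\label{eq:divisor}
0\longrightarrow\cH^{m-1}\otimes\omega_{\Pi_b}\longrightarrow\cH^m|_{\Pi_b}\longrightarrow\cH^m|_{X_b}\longrightarrow0.
\end{equation}
So, for both values of $r$, we get $H^j(X_b,\cH^m)=0$ for all $m\in\mathbb Z$ and $0<j<\dim(X_b)$.

By cohomology and base change, $T$ is flat over $B$, and its fibre over $b$ is the section ring of $(X_b,\cH)$. This fibre is normal of dimension $\dim(X_b)+1$, and it is Cohen--Macaulay by the vanishing just proved. If $r=3$, adjunction gives $\omega_{X_b}\simeq\cH|_{X_b}$, so the fibre is Gorenstein. As $B$ is regular, these properties pass to $T$. Finally, let $r=1$. The total space of $\cH^{-1}$ is a resolution of $\Spec(T)$, and its structure sheaf has cohomology $\bigoplus_{m\ge0}H^j(X,\cH^m)=0$ for $j>0$. This gives the claim on rational singularities.
\end{proof}

\begin{theorem}\label{thm:examples}
For $r\in\{1,3\}$, the module $H^2_J(T)$ has infinitely many minimal primes. More precisely, its support lies in $V(T_+)=\Spec(B)$, does not contain $\eta$, and contains every codimension $1$ point $s\in S$ at which $P$ has finite order.
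\end{theorem}

\begin{proof}
As $D$ is Cartier, $J$ is locally principal away from $V(T_+)$, so the support lies in $V(T_+)$. The scheme $\Spec(T)-V(J)$ is the $\mathbb G_m$-torsor over $U$ attached to $\cH$, which gives the usual formula (cf.\ \cite[Lemma~2.3]{BM26})
\begin{equation}\label{eq:cone}
H^2_J(T)\simeq\bigoplus_{m\in\mathbb Z}H^1(U,\cH^m).
\end{equation}
We first claim that
\begin{equation}\label{eq:generic}
H^1(U_\eta,\cH^m)=0\ \text{ for all }m\in\mathbb Z,\qquad H^0(U_\eta,\cO)=\kappa(\eta).
\end{equation}
Put $W=V_\eta\times\mathbb P^r$. By Lemma~\ref{lem:surface} (1) and the K\"unneth formula, the cohomology of $\cH^m$ on $W$ lies in degree $0$ for $m\ge0$, and in degrees at least $r+1\geq 2$ for $m<0$. Also $H^0(W,\cO)=\kappa(\eta)$. This proves \eqref{eq:generic} for $r=1$, where $U_\eta=W$. Now let $r=3$. As $\omega_{V_\eta}$ is trivial, we have $\cH^m\otimes\omega_W\simeq\cA^m\boxtimes\cO(m-4)$. The cohomology of this bundle on $W$ lies in degrees $0$ and $3$ for $m\ge0$, and in degrees at least $4$ for $m<0$. So it never has $H^1$ or $H^2$, and \eqref{eq:generic} follows by restricting \eqref{eq:divisor} to $W$. By \eqref{eq:cone}, the point $\eta$ is not in the support.

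Now let $s$ be as in the statement. Let $\pi$ be a uniformizer of the discrete valuation ring $B_s$, and put $U'=U\times_BB_s$. By \eqref{eq:generic}, $H^0(U',\cO)$ is a $B_s$-subalgebra of $\kappa(\eta)$. It does not contain $1/\pi$ because $U_s$ is nonempty, so it equals $B_s$. The long exact sequence for multiplication by $\pi$ then gives
\[
H^1(U',\cO)[\pi]\simeq H^0(U_s,\cO)/\kappa(s).
\]
The right side is nonzero by Lemma~\ref{lem:surface} (2), since $U_s\to V_s$ is surjective. So $H^2_J(T)\otimes_BB_s\ne0$ by \eqref{eq:cone}, and $s$ lies in the support. Its only proper generization in $\Spec(B)$ is $\eta$, so it is minimal there.
\end{proof}

\begin{corollary}\label{cor:examples}
The examples described in Theorem~\ref{thm:intro-examples} exist.
\end{corollary}

\begin{proof}
For $a,b\ge0$, put $R=T[z_1,\dots,z_a,w_1,\dots,w_b]$ and $I=JR+(z_1,\dots,z_a)$. Then $I$ is a prime of codimension $a+1$. The local cohomology of $\mathbb Z[z,w]$ with support in $(z)$ is a free abelian group placed in degree $a$, so
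\[
H^{a+2}_I(R)\simeq H^2_J(T)\otimes_{\mathbb Z}H^a_{(z)}(\mathbb Z[z,w]).
\]
Its minimal primes are the ideals $\fq R+(z)$, with $\fq$ a minimal prime of $H^2_J(T)$. There are infinitely many by Theorem~\ref{thm:examples}. The properties of the singularities in Lemma~\ref{lem:ring} pass from $T$ to $R$.

In case (a) of Proposition~\ref{prop:base}, the dimension of $R$ is $5+a+b$ for $r=1$, and $6+a+b$ for $r=3$. Taking $a=i-2$ gives part (1). In case (b), localize $R$ at the maximal ideal generated by $\fm_B$, $T_+$, and the variables $z,w$. This ideal contains all of the above minimal primes. By flatness over $B$, the localization has dimension $6+a+b$ for $r=1$, and $7+a+b$ for $r=3$. This gives part (2).
\end{proof}

\begin{remark}
For $r=1$, the prime $T_+$ has codimension $4$, and $H^2_J(T)$ vanishes at $T_+$ but not near it. So the bound $\dim(M_\fp)\le3$ in Theorem~\ref{thm:spread} is also sharp.
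\end{remark}

\section{Closed support in characteristic \texorpdfstring{$p$}{p} via Frobenius}\label{sec:charp}

In this section, we prove Theorem~\ref{thm:intro-charp}. Throughout, $R$ is a noetherian ring of prime characteristic $p$, $I=(a_1,\dots,a_r)$ is an ideal, $M$ is a finitely generated $R$-module, and $\fp\subset R$ is a prime. We write $R^{(s)}$ for $R$, viewed as an $R$-algebra through the $s$-th power of Frobenius.

\subsection{A criterion for spreading out}

In this subsection, we reduce the vanishing of $H^i_I(R)$ to finitely many conditions. The model is the known case $i=r$, where Frobenius reduces the vanishing of $H^r_I(R)$ to that of the single class $[1/a_1\cdots a_r]$; see \cite{Kat03}. Frobenius truncations of the \v Cech complex are also used in \cite{GZ26}.

Let $K_e$ be the cohomological Koszul complex on $a_1^{p^e},\dots,a_r^{p^e}$. With the usual transition maps, $C=\varinjlim_eK_e$ is the \v Cech complex computing $H^*_I(R)$. There are isomorphisms $K_e\otimes_RR^{(s)}\simeq K_{e+s}$ compatible with the transition maps. Fix $i$, and for any complex $K$ put
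\[
L(K)=\coker(K^i\to K^{i+1}).
\]
If $K$ has flat terms and $N$ is any $R$-module, there is an exact sequence
\begin{equation}\label{eq:tor}
H^i(K)\otimes_RN\longrightarrow H^i(K\otimes_RN)\longrightarrow\Tor_1^R(L(K),N)\longrightarrow0,
\end{equation}
natural in $K$. Indeed, let $Z\subset K^i$ be the module of cocycles. The sequence $0\to K^i/Z\to K^{i+1}\to L(K)\to0$ identifies $\Tor_1^R(L(K),N)$ with the cocycles in $K^i\otimes_RN$ modulo the image of $Z\otimes_RN$.

\begin{proposition}[A Frobenius criterion]\label{prop:criterion}
Assume that $H^i_I(R)_\fp=0$, and that $L(K_0)_\fp\to L(C)_\fp$ factors through a finitely generated $R_\fp$-module of finite projective dimension. Then $H^i_I(R)$ vanishes near $\fp$.
\end{proposition}

\begin{proof}
The given module is finitely presented and $L(C)=\varinjlim_eL(K_e)$, so $L(K_0)_\fp\to L(K_e)_\fp$ factors through it for some $e$. As $H^i(K_e)$ is finitely generated, there is $e'\ge e$ such that $H^i(K_e)\to H^i(K_{e'})$ is zero at $\fp$. These statements involve only finitely generated modules. So, after inverting an element of $R-\fp$, we may assume:
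\begin{enumerate}
\item[(i)] $L(K_0)\to L(K_e)$ factors through an $R$-module $Y$ with a finite resolution by finite free modules.
\item[(ii)] $H^i(K_e)\to H^i(K_{e'})$ is zero.
\end{enumerate}
Fix $s\ge0$. The theorem of Peskine--Szpiro \cite[Th\'eor\`eme~I.1.7]{PS73} gives $\Tor_1^R(Y,R^{(s)})=0$. By (i) and \eqref{eq:tor}, the image of $H^i(K_0\otimes_RR^{(s)})$ in $H^i(K_e\otimes_RR^{(s)})$ lies in the image of $H^i(K_e)\otimes_RR^{(s)}$. By (ii), it then maps to zero in $H^i(K_{e'}\otimes_RR^{(s)})$. In other words, $H^i(K_s)\to H^i(K_{s+e'})$ is zero. As this holds for all $s$, we get $H^i(C)=0$.
\end{proof}

\subsection{Complete intersections and cohomological dimension}

In this subsection, we verify the criterion in two situations. The first uses the rigidity of Frobenius over complete intersections, proved by Avramov--Miller \cite{AM01} for finitely generated modules and by Funk--Marley \cite{FM20} in general: \emph{if $A$ is a local complete intersection of characteristic $p$, and $N$ is any $A$-module with $\Tor_1^A(N,A^{(1)})=0$, then $N$ has finite flat dimension.}

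\begin{theorem}\label{thm:ci}
If $R_\fp$ is a complete intersection and $H^i_I(R)_\fp=0$, then $H^i_I(R)$ vanishes near $\fp$. In particular, $\Supp H^i_I(R)$ is closed if all local rings of $R$ are complete intersections.
\end{theorem}

\begin{proof}
Put $A=R_\fp$ and $N=L(C)_\fp$. The complex $C_\fp\otimes_AA^{(1)}$ is the \v Cech complex of $A$ on $a_1^p,\dots,a_r^p$, so its $i$-th cohomology is $H^i_I(A)=0$. By \eqref{eq:tor}, we have $\Tor_1^A(N,A^{(1)})=0$. Hence $N$ has finite flat dimension.

As $A$ is Gorenstein, Auslander--Buchweitz \cite{AB89} provide an exact sequence of finitely generated modules
\[
0\longrightarrow L(K_0)_\fp\longrightarrow Y\longrightarrow G\longrightarrow0
\]
in which $Y$ has finite projective dimension and $G$ is maximal Cohen--Macaulay or zero. For $F$ flat and $j>0$, we have $\Ext^j_A(G,F)\simeq\Ext^j_A(G,A)\otimes_AF=0$. Dimension shifting along a finite flat resolution of $N$ then gives $\Ext^1_A(G,N)=0$. So the map $L(K_0)_\fp\to N$ extends to $Y$, and Proposition~\ref{prop:criterion} applies.
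\end{proof}

\begin{theorem}\label{thm:cd}
Let $c\ge0$. If $\cd(I,M_\fp)\le c$, then $\cd(I,M)\le c$ near $\fp$. Equivalently, $\bigcup_{i>c}\Supp H^i_I(M)$ is closed.
\end{theorem}

\begin{proof}
By (F1), we may replace both $R$ and $M$ by $R/\Ann M$. Fix $i$ with $c<i\le r$. Since $C_\fp$ has no cohomology in degrees $\ge i$, the sequence
\[
0\longrightarrow L(C)_\fp\longrightarrow C^{i+2}_\fp\longrightarrow C^{i+3}_\fp\longrightarrow\cdots
\]
is exact. It is bounded and the modules $C^j_\fp$ are flat, so $L(C)_\fp$ is flat. By Lazard's theorem, $L(K_0)_\fp\to L(C)_\fp$ factors through a finite free module. Proposition~\ref{prop:criterion} shows that $H^i_I(R)$ vanishes near $\fp$. There are finitely many such $i$, and $H^i_I(R)=0$ for $i>r$.
\end{proof}

\subsection{One degree below the top}

In this subsection, we improve Proposition~\ref{prop:top} by one degree, treating the two modules in Lemma~\ref{lem:separate} separately. Theorem~\ref{thm:cd} handles $M_2$. For $M_1$ we use the following lemma, whose proof works in any characteristic.

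\begin{lemma}[Finite length at a point]\label{lem:finite}
If $(M/IM)_\fp$ and $H^j_I(M)_\fp$ have finite length, then $H^j_I(M)$ is finitely generated near $\fp$.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being clear. Let $j\ge1$, and assume that $I\subset\fp$ and $H^0_I(M)=0$. By hypothesis, $H^{j-1}_I(M)_\fp=H^{j-1}_{\fp}(M_\fp)$. Its Matlis dual is a finitely generated $\widehat{R_\fp}$-module supported in $\Supp\widehat{M_\fp}$, so its nonmaximal associated primes do not contain $I$. Choose $f\in I$ outside these primes and outside the associated primes of $M$. The kernel of $f$ on the dual has finite length, and hence so does the cokernel of $f$ on $H^{j-1}_I(M)_\fp$. By \eqref{eq:slice}, the module $H^{j-1}_I(M/fM)_\fp$ has finite length.

Put $H=H^j_I(M)$. By induction and \eqref{eq:slice}, we may assume that $H[f]$ is finitely generated. Then so is every $H[f^s]$, since $H[f^{s+1}]/H[f^s]$ embeds in $H[f]$. Choose $s$ with $f^sH_\fp=0$. The equality $H[f^s]=H[f^{s+1}]$ holds at $\fp$, and hence near $\fp$. As $H$ is $f$-power torsion, $H=H[f^s]$ near $\fp$.
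\end{proof}

\begin{proposition}\label{prop:subtop}
Assume that $R$ is excellent and $i\ge\dim(M_\fp)-1$. If $H^i_I(M)_\fp=0$, then $H^i_I(M)$ vanishes near $\fp$.
\end{proposition}

\begin{proof}
We may assume that $i\ge1$ and $I\subset\fp$. The henselization $A$ of $R_\fp$ is excellent, so Lemma~\ref{lem:separate} applies to $M\otimes_RA$ with $n=i+1$. The resulting sequence is the base change of an exact sequence
\[
0\longrightarrow M'_2\longrightarrow M\otimes_RR'\longrightarrow M'_1\longrightarrow0
\]
over some \'etale $R$-algebra $R'$, with a prime $\fp'$ over $\fp$ such that $A$ is the henselization of $R'_{\fp'}$. By faithful flatness, $\cd(I,(M'_2)_{\fp'})\le i-1$, the module $(M'_1/IM'_1)_{\fp'}$ has finite length, and $H^i_I(M'_1)_{\fp'}=0$. Thus $H^i_I(M'_2)$ vanishes near $\fp'$ by Theorem~\ref{thm:cd}, and $H^i_I(M'_1)$ does so by Lemma~\ref{lem:finite}. It follows that $H^i_I(M)\otimes_RR'$ vanishes on an open neighbourhood of $\fp'$. As $R\to R'$ is \'etale, the image of this neighbourhood is an open neighbourhood of $\fp$ on which $H^i_I(M)$ vanishes.
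\end{proof}

\begin{corollary}\label{cor:charp}
Let $d=\dim(M)$ be finite. Then $\Supp H^i_I(M)$ is closed if $R$ is excellent and $i\ge d-2$, or if $R$ is local and $i\ge d-3$.
\end{corollary}

\begin{proof}
If $R$ is local, $\Supp H^i_I(\widehat M)$ is the preimage of $\Supp H^i_I(M)$ under $\Spec(\widehat R)\to\Spec(R)$, which is a topological quotient map by faithful flatness. So we may assume in both cases that $R$ is excellent. If the support were not closed, the prime given by Lemma~\ref{lem:detect} would satisfy $i\ge\dim(M_\fp)-1$, contrary to Proposition~\ref{prop:subtop}.
\end{proof}

\end{document}
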